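# Dynamical Horizons and the Cores of Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A core of a black hole is a minimal region whose removal destroys all trapped surfaces. In spherical symmetry the spherical marginally trapped tube bounds a core. Ashtekar and Krishnan have asked whether this relation survives without symmetry, and whether it selects a preferred horizon. We show that it survives, but makes no selection. Under the null energy condition, every trapping dynamical horizon segment lies in the boundary of a core, unless it borders on an open region of Kundt type. If the segment is space-like and satisfies natural global conditions, we give a necessary and sufficient condition for its future to be a core. Conversely, among nearby hypersurfaces, only dynamical horizons have cores as their futures. This converse extends to large deformations, with a single obstruction. Finally, a dynamical horizon can be deformed inside an arbitrarily small region, subject to one integral constraint on each leaf. Consequently, already the Vaidya space-time has an infinite dimensional family of cores bounded by dynamical horizons.

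## I. Introduction

### A. Preamble

Dynamical horizon segments (DHSs) describe evolving black holes without reference to the infinite future. They obey exact balance laws, carry multipole moments, and support a thermodynamic description far from equilibrium [1, 2]. However, a single black hole admits many DHSs [3–6], and the one found in a simulation depends on the slicing. One would like a principle that tells us which of them, if any, is *the* surface of the black hole.

The boundary of the region swept out by trapped surfaces does not serve this purpose, because trapped surfaces can enter flat portions of space-time. Bengtsson and Senovilla [7] therefore introduced the *core*: a minimal closed set $\mathcal C$ that has to be excised to eliminate all trapped surfaces. In spherical symmetry they identified $\{r\le 2m\}$ as a core. Their key step was to construct trapped surfaces that enter this region only in an arbitrarily small cap. They also showed that non-spherical cores exist, but left open whether any of these is bounded by a marginally trapped tube. If none were, cores would single out a horizon. This uniqueness statement appears as a conjecture in [8].

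Senovilla [9] proposed a route to general space-times. Assuming that the flux across the horizon is nowhere zero, he selected a candidate tube using the stability operator, and reduced the construction of small caps to an unresolved question about an elliptic inequality. The review [1] ends by asking whether this program can be completed. This is its Open Issue 12, which its authors regard as the foundational one. As far as we know, the relation between cores and horizons has so far been established only in spherical symmetry.

### B. From spherical cores to general cores

We will obtain four results. None assumes a symmetry or a nowhere vanishing flux.

(i) *DHSs bound cores.* Under a mild local condition, which we call activity, every DHS lies in the boundary of a core (Theorem 1). The DHS may be space-like or time-like, the flux may have either sign, and no global assumption is made.

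(ii) *The core can be identified.* For a space-like DHS $\mathcal H$ with suitable global properties, $J^+(\mathcal H)$ is a core if and only if $\mathcal H$ is active (Theorem 2).

(iii) *Cores are bounded by DHSs.* Suppose a core is the future of a smooth space-like hypersurface which is a DHS near its outer end. Then the marginally trapped foliation propagates inward for as long as the ingoing expansion stays negative (Theorem 3). Near a given DHS, the hypersurfaces whose futures are cores are *exactly* the active DHSs (Corollary 1).

(iv) *There is no preferred core.* A DHS can be deformed within any neighborhood of a point of non-zero flux (Theorem 4), and the deformed DHSs again bound cores (Corollary 2).

Results (i)–(iii) establish the relation between cores and horizons sought in Open Issue 12. Result (iv) shows that the hoped-for selection fails, and answers the question left open in [7]. It also answers the uniqueness question in Open Issue 5B of [1]: axisymmetric DHSs are not unique.

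### C. Outline

Section II introduces the definitions. Section III proves (i) and (ii), section IV proves (iii), and section V proves (iv). Section VI discusses what remains open.

Our conventions are as follows. Space-time $(M,g_{ab})$ is smooth, connected, time-oriented and 4-dimensional, with signature $-,+,+,+$. Unless stated otherwise, surfaces are smooth, space-like, compact without boundary, connected and embedded. Null normals are future directed. A surface is *trapped* if both its null expansions are negative; this property is stable under $C^2$-small deformations. The null energy condition (NEC) is $R_{ab}k^ak^b\ge0$ for all null $k^a$. Field equations are not needed in the theorems.

## II. DHSs and Cores: Basic Definitions

Section II A collects the facts we need about the null geometry near a DHS. Section II B makes the notion of a core precise.

### A. Null geometry near a DHS

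Let $O\cong I\times\mathbb S^2$, with $I$ an open interval, be an embedded space-like or time-like hypersurface foliated by space-like spheres $S_v$. Denote their null normals by $k^a$ and $n^a$, with $k\cdot n=-1$. Let $V^a$ be tangent to $O$ and orthogonal to the leaves, with $V^a\nabla_av=1$. After reversing $v$ if necessary and rescaling the null normals,

$$V^a=k^a-f\,n^a. \tag{2.1}$$

Here $f=V\cdot k$ is positive if $O$ is space-like and negative if it is time-like. We label points of $O$ by $(v,x)$, with $x\in\mathbb S^2$, so that $V=\partial_v$.

*Definition 1:* $O$ is a *DHS*, and is then denoted by $\mathcal H$, if $\theta_{(k)}=0$ and $\theta_{(n)}<0$ on every leaf.

These are the trapping DHSs of [1], except that we do not require the flux (defined below) to be non-zero somewhere on each leaf.

Since $O$ is not null, $k^a$ is transverse to it. The null geodesics tangent to $k^a$, with affine parameter $s$, therefore fill out a neighborhood $\mathcal N=\{|s|<\epsilon(v,x)\}$ of $O$, which we call a *collar*. Extend $v$, $x$ and $k^a$ along these geodesics. The level sets of $v$ are then null hypersurfaces. Their expansion $\theta$ is a function on $\mathcal N$, and *every* space-like cross-section of one of them has $\theta_{(k)}=\theta$. The Raychaudhuri equation reads

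$$\partial_s\theta=-\tfrac12\theta^2-\mathcal E,\qquad \mathcal E:=\sigma_{ab}\sigma^{ab}+R_{ab}k^ak^b, \tag{2.2}$$

where $\sigma_{ab}$ is the shear. We refer to $\mathcal E$ as the flux.

Set $u=-({\rm sign}f)\,v$. Then $\nabla^au=-\mu k^a$ with $\mu>0$, so $u$ is non-decreasing along future directed causal curves. Let $T$ be a piece of a space-like surface in $\mathcal N$. At a critical point of $u|_T$, the vector $k^a$ is normal to $T$. There the trace of $\nabla_a\nabla_bu$ over $T$ is $-\mu\theta$, while the mean curvature vector of $T$ contributes $\mu\,\theta_{(k)}[T]$ to the intrinsic Laplacian of $u$. Thus $\Delta_Tu=\mu(\theta_{(k)}[T]-\theta)$, and we have the familiar comparison

$$\theta_{(k)}[T]\ \ge\ \theta\qquad\text{at every local minimum of }u|_T. \tag{2.3}$$

On a DHS, $\theta=0$ at $s=0$. Hence (2.2) gives, along each generator,

$$\theta(s)=-\int_0^s\mathcal E(s')\,\exp\Big(-\tfrac12\int_{s'}^s\theta\Big)\,ds'. \tag{2.4}$$

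We say that the flux *has a sign* if $\mathcal E\ge0$ throughout some collar, or $\mathcal E\le0$ throughout some collar. The NEC implies the first alternative. In the second, we replace the coordinate $s$ by $-s$. In both cases,

$$\theta\ge0\ \text{ on }\ \mathcal N_-:=\{s<0\},\qquad \theta\le0\ \text{ on }\ \mathcal N_+:=\{s>0\}. \tag{2.5}$$

*Definition 2:* A point of $\mathcal H$ is *active* if it lies in the closure of the set $\{s>0,\ \theta<0\}$. The DHS is *active* if all its points are.

We will use two standard facts [5, 10, 11].

(F1) If a surface is varied along $\psi\,\xi^a$, with $\xi^a$ fixed, the first variation of $\theta_{(k)}$ has the form
$$L\psi=-(\xi\cdot k)\,\Delta\psi+X^aD_a\psi+c\,\psi ,$$
where $X^a$ and $c$ are smooth and independent of $\psi$.

(F2) If $\xi\cdot k>0$, then $L$ and its adjoint have a common real, simple, principal eigenvalue, with positive eigenfunctions. No other eigenvalue has a positive eigenfunction.

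*Remarks:*

1. Activity is a weak requirement. The set of active points is closed and contains all points where $\mathcal E\ne0$. Moreover, if the NEC holds and $p$ is not active, then $\theta$ vanishes on an open set adjacent to $p$, and by (2.2) so does $\sigma_{ab}$. That set carries a geodesic null congruence without twist, shear or expansion, so it is of *Kundt type* [12]. Thus, *if the NEC holds and no open region is of Kundt type, every DHS is active.* In vacuum, by the Goldberg–Sachs theorem, it suffices that the Weyl tensor be algebraically general on a dense set.

2. By contrast, the condition that $\mathcal E$ be nowhere zero, used in [4, 9], is never met by spheres in vacuum. The eigendirections of a nowhere vanishing shear would define a line field on $\mathbb S^2$.

### B. Cores

*Definition 3:* A *core* is a closed set $\mathcal C\subset M$ that is minimal, under inclusion, among closed sets which meet every trapped surface and have connected complement.

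Equivalently, $M\setminus\mathcal C$ is a maximal connected open set containing no trapped surface.

*Remark:* Some connectivity clause is unavoidable, since otherwise one could always put back a tiny ball from the interior of $\mathcal C$. In [7], $\mathcal C$ is taken to be connected, and points of $\partial\mathcal C$ are required to be joinable to the boundary of the trapped region within the closure of the remainder. Definition 3 expresses the clause in the form in which the minimality proof of [7] uses it: a smaller competitor has to uncover a neighborhood of a boundary point. The cores in Theorems 2 and 3 are connected. The proofs of those theorems apply equally if the competitors are taken to be closed future sets.

## III. From DHSs to Cores

In section III A we construct trapped surfaces that cross a general DHS only in a small cap. This gives a result valid in any space-time. In section III B we add global assumptions and identify the core.

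### A. Trapped surfaces with small caps

The first step is to spread negativity of $\theta_{(k)}$ from a small disc to the whole sphere, while controlling the direction in which the sphere moves. Within a space-like slice, a similar statement was proved by a parabolic flow in [13, Lemma 5.2]. We will use a Hopf-type exponential weight instead.

*Lemma 1:* Let $S$ be a sphere with $\theta_{(n)}<0$ and $\theta_{(k)}\le0$, on which $\theta_{(k)}$ does not vanish identically. Let $\xi^a$ be a vector field near $S$, with flow $\Phi$, such that $\xi\cdot k>0$ on $S$. Then there is a function $\psi>0$ such that $\{\Phi_{\varepsilon\psi(y)}(y):y\in S\}$ is trapped for all small $\varepsilon>0$.

*Proof:* Choose a small open coordinate disc $B$ with $\theta_{(k)}<0$ on $\bar B$. Since $S\setminus B$ is a closed disc, there is a smooth function $h$ on $S$ with no critical points in $S\setminus B$. Set $\psi=e^{\Lambda h}$. By (F1),
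$$L\psi=\psi\,\big[-\Lambda^2(\xi\cdot k)\,|Dh|^2+O(\Lambda)\big].$$
Fix $\Lambda$ so large that this is negative on $S\setminus B$. The deformed sphere has $k$-expansion $\theta_{(k)}+\varepsilon L\psi+O(\varepsilon^2)$. For small $\varepsilon$ this is negative on $S\setminus B$ because of the second term, and on $\bar B$ because of the first. The other expansion remains negative by continuity. $\square$

The next result extends the small cap theorem of [7] to DHSs without symmetry.

*Proposition 1:* Let $\mathcal H$ be a DHS whose flux has a sign, and let $p$ be an active point. For every open neighborhood $U$ of $p$ in $M$, there is a trapped sphere in $\mathcal N_-\cup U$.

*Proof:* Write $p=(v_0,x_0,0)$. Choose a smooth function $\beta\ge0$ on $\mathbb S^2$, equal to 1 near $x_0$, such that $\{v_0\}\times{\rm supp}\,\beta\times\{0\}\subset U$. Since $p$ is active, there are points $(v_j,x_j,s_j)\to p$ with $s_j>0$ at which $\theta<0$. Consider the spheres
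$$T_j=\{(v_j,\,x,\,s_j\beta(x)):x\in\mathbb S^2\}.$$
Each is a cross-section of a level set of $v$, so $\theta_{(k)}\le0$ on it by (2.5). For large $j$, the sphere $T_j$ contains $(v_j,x_j,s_j)$, where $\theta_{(k)}<0$.

Let $\xi=({\rm sign}f)\,\partial_v-\partial_s$, so that $\xi\cdot k=|f|$ on $\mathcal H$. The $T_j$ converge smoothly to $S_{v_0}$. Therefore, for large $j$, we have $\theta_{(n)}<0$ and $\xi\cdot k>0$ on $T_j$, and the part of $T_j$ over ${\rm supp}\,\beta$ lies in $U$.

Fix such a $j$ and apply Lemma 1. For small $\varepsilon$, the compact part over ${\rm supp}\,\beta$ stays in $U$. The rest starts at $s=0$ and moves to $s=-\varepsilon\psi<0$. $\square$

*Theorem 1:* Let $\mathcal H$ be a space-like or time-like DHS, in an arbitrary space-time, whose flux has a sign. Then there is a core disjoint from $\mathcal N_-$. Every such core $\mathcal C$ has all active points of $\mathcal H$ on its boundary. In particular, if $\mathcal H$ is active, then $\mathcal H\subset\partial\mathcal C$.

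*Proof:* On any surface in $\mathcal N_-$, the function $u$ attains a minimum. There $\theta_{(k)}\ge0$, by (2.3) and (2.5). Thus $\mathcal N_-$ is a connected open set containing no trapped surface.

Order by inclusion all connected open sets that contain $\mathcal N_-$ and contain no trapped surface. Because trapped surfaces are compact, the union of a chain is again such a set. Zorn's lemma gives a maximal element, whose complement is a core.

Now let $\mathcal C$ be any core disjoint from $\mathcal N_-$, and let $p$ be active. If $p\notin\mathcal C$, Proposition 1 with $U=M\setminus\mathcal C$ gives a trapped sphere that misses $\mathcal C$. Hence $p\in\mathcal C$. Since $p$ is also in the closure of $\mathcal N_-$, it lies on $\partial\mathcal C$. $\square$

*Remark:* No stability assumption was made. Theorem 1 therefore covers the time-like DHS of the Oppenheimer–Snyder collapse, as well as the time-like DHSs with $\mathcal E<0$ used to describe evaporation.

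### B. The future of a space-like DHS

The core of Theorem 1 is not explicit, and its boundary may have pieces other than $\mathcal H$. This is inevitable, since $\mathcal H$ may cover only a short episode in the life of the black hole. We now turn to DHSs that make up the entire boundary. *In this subsection and in section IV, $M$ is globally hyperbolic and satisfies the NEC.*

*Definition 4:*

(i) A *global slice* is a connected, embedded, space-like hypersurface $\Sigma$ such that $M$ is the disjoint union of $I^-(\Sigma)$, $\Sigma$ and $I^+(\Sigma)$.

(ii) An *outer end* of $\Sigma$ is an open subset $O\cong I\times\mathbb S^2$, foliated as in section II A, such that each portion $O_{\ge v}$ is closed in $\Sigma$. By (2.1), $k^a$ is the null normal pointing towards increasing $v$. The end is *censored* if, for each trapped surface $T$ in $M$, the set $J^+(T)$ misses some $O_{\ge v}$.

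(iii) A *global DHS* is a DHS that is a global slice and is a censored outer end of itself.

A global slice need not be a Cauchy surface. It is closed and acausal, $I^-(\Sigma)$ is connected, and $J^+(\Sigma)=M\setminus I^-(\Sigma)$ has boundary $\Sigma$.

Global DHSs arise in two ways. First, *every* acausal space-like DHS is a global DHS of its own domain of dependence, because the causal future of a compact set meets a Cauchy surface in a compact set. Second, consider an asymptotically flat space-time in which trapped surfaces avoid the closure of $I^-(\mathscr I^+)$. A DHS that is a global slice is then censored if it approaches the event horizon, in the sense that $\bigcap_v\overline{J^-(\mathcal H_{\ge v})}$ lies in that closure. An explicit example is given in section V B.

We will use the following observation. *A $C^1$-small, compactly supported deformation $\Sigma'$ of a global slice $\Sigma$ is a global slice.* Indeed, $\Sigma'$ is a space-like graph over $\Sigma$ along the flow of a time-like vector field. It splits $M$ into a past part and a future part, and future directed causal curves can cross it only from the first to the second. Every point of either part can be joined to the other part by a time-like curve: go to $\Sigma$ if necessary, and follow the flow. Hence the two parts are $I^\mp(\Sigma')$.

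The next lemma is essentially the barrier argument of Ashtekar and Galloway [4, section 4.1]. We give the proof because we need it without their genericity condition, and beyond the domain of dependence.

*Lemma 2:* Let $O$ be a censored outer end of a global slice $\Sigma$, with $\theta_{(k)}\ge0$ on its leaves. Then $J^+(T)\cap O=\emptyset$ for every trapped surface $T\subset I^-(\Sigma)$.

*Proof:* Suppose not. The set $J^+(T)$ is closed and misses some $O_{\ge v}$. Hence $v$ attains its maximum on $J^+(T)\cap O$, at a point $q$ say. Since $v$ has no critical points, $q\notin I^+(T)$. Therefore $q$ is the endpoint of a null geodesic $\gamma$ that leaves $T$ orthogonally and has no focal point before $q$ [14, chapter 10].

Consider a collar of $O$. A point of $J^+(T)$ with $s\le0$ is joined by its generator to a point of $J^+(T)\cap O$. Hence $u=-v$ satisfies
$$u\ge u(q)\qquad\text{on }J^+(T)\cap\{s\le0\}. \tag{3.1}$$
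But $u$ is non-decreasing along $\gamma$. So $u=u(q)$ on a final portion of $\gamma$, which is thus a generator of the collar. Parametrize $\gamma$ affinely so that its tangent there is $k^a$.

Let $z\neq q$ be a point of this portion. Near $z$, the null geodesics normal to $T$ and close to $\gamma$ form a smooth null hypersurface contained in $J^+(T)$. By the Raychaudhuri equation and the NEC, its expansion at $z$ is at most its initial value $-\delta<0$ on $T$. By (3.1), the restriction of $u$ to a small cross-section through $z$ has a minimum at $z$. Then (2.3) gives $\theta(z)\le-\delta$. Letting $z\to q$, we contradict $\theta(q)\ge0$. $\square$

*Lemma 3:* In the setting of Lemma 2, suppose that $J^+(\Sigma)$ is a core. Then every point of $O$ lies in the closure of $\{s>0,\ \theta<0\}$. In particular, $\theta_{(k)}=0$ on every leaf of $O$.

*Proof:* Suppose the claim fails at $p$. Then $\theta\ge0$ at all points near $p$ with $s\ge0$. Replace $\Sigma$ near $p$ by the graph $s=\chi$ of a small bump function $\chi\ge0$ with $\chi(p)>0$. This gives a global slice $\Sigma'$ with a censored outer end $O'$. Its leaves are cross-sections of the same null hypersurfaces as before, so they still have $\theta_{(k)}\ge0$.

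Now $I^-(\Sigma')=I^-(\Sigma)\cup\{0\le s<\chi\}$ is connected, open, and strictly larger than $I^-(\Sigma)$. By minimality of the core, it contains a trapped surface $T$. Since $T$ meets the core, it has a point with $0\le s<\chi$. The generator through that point reaches $O'$. This contradicts Lemma 2 applied to $\Sigma'$. $\square$

*Theorem 2:* Let $\mathcal H$ be a global DHS. Then $J^+(\mathcal H)$ meets every trapped surface. It is a core if and only if $\mathcal H$ is active.

*Proof:* The causal future of any surface in $I^-(\mathcal H)$ meets $\mathcal H$. By Lemma 2, no such surface is trapped.

Suppose $\mathcal H$ is active. A connected open set strictly larger than $I^-(\mathcal H)$ contains a neighborhood $U$ of some point of $\mathcal H$. Since $\mathcal N_-\subset I^-(\mathcal H)$, it contains a trapped sphere by Proposition 1. Hence $J^+(\mathcal H)$ is a core. The converse is Lemma 3. $\square$

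*Remark:* The same tools show that DHSs interweave even when the flux vanishes on open sets. This was asked in Open Issue 6(i) of [1], and anticipated in a footnote of [4]. Let $S\subset J^-(\mathcal H)$ be a leaf of another DHS, and suppose that its flux is positive at a point of $S\cap I^-(\mathcal H)$. Slide $S$ slightly along its own null normal $k^a$ near that point. By (2.4), we then have $\theta_{(k)}\le0$, with strict inequality somewhere. Lemma 1, with $\xi^a$ past directed and time-like, now produces a trapped sphere in $I^-(\mathcal H)$, which is impossible. In particular, no leaf whose flux is somewhere non-zero lies entirely in $I^-(\mathcal H)$.

## IV. From Cores to DHSs

The definition of a core makes no mention of marginally trapped surfaces. We now show that minimality nonetheless forces them to appear. Section IV A establishes a continuation theorem, and section IV B applies it to deformations of a DHS.

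For a surface in a slice, with unit outward normal $\hat r^a$, we now normalize $k^a,n^a=(\hat\tau^a\pm\hat r^a)/\sqrt2$, where $\hat\tau^a$ is the future unit normal of the slice. The mean curvature of the surface in the slice is then $(\theta_{(k)}-\theta_{(n)})/\sqrt2$. We need two more known results.

(F3) *Strong maximum principle* [4, Proposition 3.1]. Suppose two surfaces in a slice touch with the same outward normal, and near that point $S_2$ lies outside $S_1$. If $\theta_{(k)}[S_1]\le0\le\theta_{(k)}[S_2]$, they coincide near that point.

(F4) *Curvature estimate* [10, Theorem 1.2]. A surface with $\theta_{(k)}=0$ is called stable if $\delta_{\psi\hat r}\theta_{(k)}\ge0$ for some $\psi\ge0$ that is not identically zero. The second fundamental form of a stable surface is bounded in terms of the curvature and injectivity radius of the slice and the $C^1$ norm of its extrinsic curvature.

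Consequently, stable spheres of bounded area in a compact region subconverge, as immersions, to an immersed sphere with $\theta_{(k)}=0$. This remains true if the data on the slice vary along a smoothly convergent sequence (cf. [10, Theorem 1.3]). The convergence is smooth, by elliptic regularity.

### A. Inward continuation

*Theorem 3:* Let $\Sigma$ be a global slice such that $J^+(\Sigma)$ is a core. Suppose $\Sigma$ has a censored outer end $O_0$ whose leaves satisfy $\theta_{(k)}\ge0$ and $\theta_{(n)}<0$. Then $O_0$ extends inward to an outer end $O$ that is an active DHS, and for which one of the following holds:

(a) no portion $O_{\le v}$ is contained in a compact subset of $\Sigma$; or

(b) a sequence of leaves of $O$ converges smoothly to an immersed sphere on which $\theta_{(k)}=0$, $\theta_{(n)}\le0$, and $\theta_{(n)}$ vanishes somewhere.

*Proof:* By Lemma 3, $O_0$ is a DHS. Among outer ends that are DHSs and extend the foliation of $O_0$ inward, choose a maximal one, $O$. It exists because the union of a chain of such ends is another. It is censored, and hence active by Lemma 3. Let $v_*$ be the lower endpoint of its parameter interval.

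Suppose that (a) and (b) both fail, and let $O_{\le b}$ be relatively compact. We will extend $O$ further.

*Step 1: A limiting sphere.* The leaves have positive mean curvature, so their area increases with $v$. They are stable, because the lapse $N>0$ of the foliation satisfies $\delta_{N\hat r}\theta_{(k)}=0$. By (F4), the leaves of $O_{\le b}$ have uniformly bounded curvature, and some sequence $S_{v_j}$ with $v_j\downarrow v_*$ converges smoothly to an immersion $F$ of the sphere.

Since (b) fails, the limit has $\theta_{(n)}<0$ and therefore positive mean curvature. Its image is disjoint from $O$, because $v$ is continuous on the open set $O$.

*Step 2: The limit is embedded.* Suppose several sheets of $F$ pass through a point $z$. They are tangent there, since the $S_{v_j}$ are embedded. Take a small cylinder in normal coordinates at $z$, with axis normal to the common tangent plane. For large $j$, the surface $S_{v_j}$ meets it in at least two disjoint graphs, each converging to a sheet through $z$. Choose two adjacent graphs. The surface $S_{v_j}$ separates $O_{>v_j}$ from the rest of $\Sigma$, and $\hat r^a$ points into $O_{>v_j}$. After passing to a subsequence, there are two cases.

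In the first case, the gap between the graphs is disjoint from $O_{>v_j}$. Then both normals point away from the gap. The limiting graphs satisfy $w_1\ge w_2$, with equality at $z$. The sum of their mean curvatures at $z$ is therefore $-\Delta(w_1-w_2)\le0$. This contradicts Step 1.

In the second case, the gap lies in $O_{>v_j}$. On the segment of the axis that crosses the gap, $v$ then has an interior maximum, at a point $z_j\to z$. Since $O_{\ge b}$ is closed and does not contain $z$, the leaf through $z_j$ belongs to $O_{\le b}$ for large $j$. This leaf is tangent to the axis and has bounded curvature. It therefore contains a curve of definite length that starts at $z_j$ and runs nearly parallel to the axis. As the width of the gap along the axis tends to zero, this curve must cross $S_{v_j}$. But distinct leaves are disjoint.

Thus $S_*:=F(\mathbb S^2)$ is an embedded sphere.

*Step 3: The leaves fill one side of $S_*$.* In a thin tubular neighborhood $W$ of $S_*$ in $\Sigma$, the $S_{v_j}$ are normal graphs of functions $w_j\to0$. The part of $W$ above the graph lies in $O_{>v_j}$, and the part below it misses $O_{\ge v_j}$. As $S_*$ misses $O$, we have $w_j>0$, and $W\cap O$ is precisely the outer half of $W$.

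By connectedness, the leaves with $v_{j+1}<v<v_j$ fill the region between two successive graphs. Every smooth subsequential limit of leaves as $v\downarrow v_*$ therefore covers $S_*$, and a covering of a sphere by a sphere is a diffeomorphism. By (F4), it follows that $S_v\to S_*$ smoothly as $v\downarrow v_*$.

*Step 4: Crossing $S_*$.* The slice $\Sigma$ contains no trapped surface, since one could push such a surface slightly into $I^-(\Sigma)$.

Let $\Theta(w)$ be the $k$-expansion of the normal graph of $w$ over $S_*$, and let $L$ be its linearization at $w=0$. Let $\varphi>0$ be the principal eigenfunction of $L$. The principal eigenvalue vanishes, for otherwise the graph of $\varepsilon\varphi$ or of $-\varepsilon\varphi$ would be trapped.

We now use the constant expansion foliation of Galloway [11]. Consider the map
$$(w,c)\ \mapsto\ \Big(\Theta(w)-c,\ \oint w\Big),\qquad C^{2,\alpha}\times\mathbb R\to C^{\alpha}\times\mathbb R .$$
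Its linearization at the origin has index zero. It is also injective. For, pairing $Lw=c$ with the positive null vector of the adjoint gives $c=0$. Then $w$ is a multiple of $\varphi$, and $\oint w=0$ gives $w=0$.

By the inverse function theorem, the small solutions of $\Theta(w)={\rm const}$ form a single smooth curve $w_t$, with $\oint w_t=t$ and $\Theta(w_t)=c(t)$. Differentiating at $t=0$ and arguing as before, we find that $\partial_tw_t|_{t=0}$ is a positive multiple of $\varphi$. So the graphs of $w_t$ foliate a neighborhood of $S_*$.

By Step 3 and this local uniqueness, the graphs with small $t>0$ are the leaves of $O$. For small $t\le0$, the graphs have $\theta_{(n)}<0$ and are not trapped, so the *constant* $c(t)$ is non-negative. Adding these graphs to $O$ gives a strictly larger censored outer end with $\theta_{(k)}\ge0$ and $\theta_{(n)}<0$. By Lemma 3, it is a DHS. This contradicts the maximality of $O$. $\square$

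*Remark:* The use of (F4) to extend a local foliation by marginal surfaces was suggested at the end of [11]. There, the vanishing of $c(t)$ is forced by the dominant energy condition and a topological hypothesis that excludes spheres. Here it is forced by minimality of the core.

### B. Cores near a given DHS

*Corollary 1:* Let $\mathcal H$ be a global DHS, and fix a compact portion $K=\mathcal H_{[a,b]}$. Let $\Sigma$ be a global slice that is the image of an embedding of $\mathcal H$ equal to the inclusion outside $K$.

(i) If $J^+(\Sigma)$ is a core, then $\Sigma$ is an active DHS, or it contains an immersed sphere as in Theorem 3(b).

(ii) If the embedding is sufficiently $C^\infty$-close to the inclusion, then
$$J^+(\Sigma)\ \text{is a core}\quad\Longleftrightarrow\quad\Sigma\ \text{is an active DHS}.$$

*Proof:* (i) Apply Theorem 3 with $O_0=\mathcal H_{>b}$. Fix a leaf $S'$ of $\mathcal H$ with parameter $a'<a$. It separates $\Sigma$. Let $A$ be the side that contains $O_0$.

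If $O$ misses $S'$, then $O\subset A$. Alternative (a) is then impossible, so (b) holds.

If $O$ meets $S'$, let $S_v$ be the outermost leaf of $O$ that does so. Then $O_{>v}\subset A$, so $S_v$ touches $S'$ from outside, with the same outward normal. By (F3) and connectedness, $S_v=S'$, and hence $O_{>v}=A$. The same argument shows that all leaves of $\mathcal H$ with parameter in $(a',a)$ are leaves of $O$. The two foliations therefore join to make $\Sigma$ a global DHS, which is active by Lemma 3.

(ii) We first note a consequence of (F3), due to [4]. In a space-like DHS, an immersed sphere with both expansions non-positive covers a leaf. Indeed, the set on which $v$ attains its maximum is open as well as closed.

Suppose $\Sigma$ is an active DHS. By this observation, the leaves of $\mathcal H$ outside $K$ are leaves of $\Sigma$. Hence $\Sigma$ is a global DHS, and Theorem 2 applies.

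If the other implication failed arbitrarily close to $\mathcal H$, there would be slices $\Sigma_j\to\mathcal H$ whose futures are cores and for which $O$ misses $S'$. By (b), each $\Sigma_j$ would contain a stable sphere with $\theta_{(k)}=0$ and $-1/j<\max\theta_{(n)}<0$. These spheres lie in a fixed compact region. Their areas are bounded by that of a fixed leaf of $O_0$. By (F4), they subconverge to an immersed sphere in $\mathcal H$ whose expansions are both non-positive and both vanish at some point. It covers a leaf of $\mathcal H$, which is impossible because $\theta_{(n)}<0$ on leaves. $\square$

## V. Non-uniqueness of Cores

That DHSs can be deformed is well known [3, 5, 6]. In section V A we show that the deformation can be confined to an arbitrarily small region, and determine which first order displacements occur. Section V B draws the consequences for cores.

### A. Localized deformations of a DHS

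Let $\mathcal H$ be any DHS, with the normalization (2.1). No energy condition or global assumption is needed in this subsection. On each leaf define
$$P_v\,w:=\delta_{wV}\,\theta_{(k)} .$$
By (F1), $P_v$ is elliptic with principal part $-f\Delta$. Also $P_v1=0$, since all leaves have $\theta_{(k)}=0$. Apply (F2) to $({\rm sign}f)P_v$. The kernel of $P_v$ consists of constants, and the kernel of its adjoint is spanned by a function $\rho>0$. We normalize it by $\oint_{S_v}\rho=1$. Since the eigenvalue is simple, $\rho$ is smooth on $\mathcal H$.

*Theorem 4:* Let $\eta$ be a smooth function on $\mathcal H$ with compact support in $\{\mathcal E\ne0\}$. The following are equivalent.

(i) There is a smooth family of embeddings $F_\lambda:\mathcal H\to M$, starting at the inclusion, such that each $\mathcal H_\lambda=F_\lambda(\mathcal H)$ is a DHS with leaves $F_\lambda(S_v)$, and the initial velocity is $\eta k^a$ modulo vectors tangent to $\mathcal H$.

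(ii) On every leaf,
$$\oint_{S_v}\rho\,\mathcal E\,\eta\ d^2V=0. \tag{5.1}$$

When (5.1) holds and $U$ is any space-time neighborhood of ${\rm supp}\,\eta$, we can arrange that $F_\lambda$ is the inclusion outside a compact set, and that $\mathcal H_\lambda\setminus U=\mathcal H\setminus U$. If a circle action by isometries preserves the leaves and $\eta$, we can arrange that it preserves the leaves of each $\mathcal H_\lambda$.

*Proof:* Assume (i). Up to vectors tangent to the leaves, the velocity is $wV^a+\eta k^a$ for some $w$. By (2.2), the variation of $\theta_{(k)}$ is $P_vw-\mathcal E\eta$, and it must vanish. Integration against $\rho$ gives (5.1).

Now assume (ii). We first bend the leaves within $\mathcal H$, so that their expansion is supported near ${\rm supp}\,\eta$. We then slide them along their own light rays to the place where the expansion vanishes. (Locating marginal surfaces on a family of null hypersurfaces is the standard construction of holographic screens [15].)

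Choose a smooth $\phi\ge0$, with compact support in $U\cap\{\mathcal E\neq0\}$, that is positive on ${\rm supp}\,\eta$. Let $J$ be a compact neighborhood of $v({\rm supp}\,\eta)$ such that $\phi$ does not vanish identically on any $S_v$ with $v\in J$. Let $\Theta(v,w)$ be the $k$-expansion of the graph $\{(v+w(x),x)\}\subset\mathcal H$, its null normal being normalized to have product $-1$ with the field $n^a$. For $v\in J$, we seek a function $w$ and a constant $c$ with

$$\Theta(v,w)=\lambda\,(\mathcal E\eta)(v,\cdot)+c\,\phi(v,\cdot),\qquad\oint_{S_v}w=0. \tag{5.2}$$

At $\lambda=0$, a solution is $(w,c)=(0,0)$. The linearization there is
$$(w,c)\mapsto\Big(P_vw-c\phi,\ \oint w\Big).$$
It has index zero. It is injective because $\oint\rho\phi>0$ and the kernel of $P_v$ consists of constants. The implicit function theorem in Hölder spaces gives a unique small solution for small $\lambda$, uniformly for $v\in J$. By elliptic regularity, the solution is smooth in $(v,x,\lambda)$. It vanishes on leaves where $\eta\equiv0$, so it extends by zero to all $v$.

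For small $\lambda$, the map $G_\lambda(v,x)=(v+w,x)$ is a compactly supported diffeomorphism of $\mathcal H$. Denote $\partial_\lambda|_{\lambda=0}$ by a dot. Then $P_v\dot w=\mathcal E\eta+\dot c\,\phi$. By (5.1), $\dot c=0$.

Next, follow the null normal of $G_\lambda(S_v)$ from the point $G_\lambda(v,x)$ for an affine distance $\ell$. Let $\vartheta(v,x,\lambda,\ell)$ be the expansion of the resulting null hypersurface. At $\ell=0$ it equals the right side of (5.2), which is supported in ${\rm supp}\,\phi$. At $\lambda=\ell=0$ we have $\vartheta=0$ and $\partial_\ell\vartheta=-\mathcal E$, which is non-zero on a compact neighborhood of ${\rm supp}\,\phi$.

On that neighborhood, the equation $\vartheta=0$ therefore has a unique small solution $\ell(v,x,\lambda)$. This solution is smooth and vanishes outside ${\rm supp}\,\phi$, and we extend it by zero. Differentiation gives $\mathcal E\dot\ell=P_v\dot w=\mathcal E\eta$, so $\dot\ell=\eta$.

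Define $F_\lambda(v,x)$ to be the point at affine distance $\ell(v,x,\lambda)$ from $G_\lambda(v,x)$. By construction, $\theta_{(k)}=0$ on $F_\lambda(S_v)$, and $\dot F=\dot wV+\eta k$. Since $F_\lambda$ is a small, compactly supported perturbation of the inclusion, it is an embedding with the same signature, and $\theta_{(n)}<0$ on its leaves. The second step moves only points in $U$, and keeps them in $U$. Hence $\mathcal H_\lambda\setminus U=\mathcal H\setminus U$.

In the axisymmetric case, take $\phi$ to be invariant. The functions $w$ and $\ell$ are then invariant by uniqueness. $\square$

*Remarks:*

1. The space of solutions of (5.1) supported near a given point with $\mathcal E\ne0$ is infinite dimensional. Take any $\eta_0$ supported close to that point, and a slightly wider bump function $\phi_0\ge0$. Subtracting $\phi_0\oint\rho\mathcal E\eta_0/\oint\rho\mathcal E\phi_0$ from $\eta_0$, leaf by leaf, gives a solution.

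2. For $\mathcal E\geq0$, equation (5.1) is a quantitative form of interweaving. To first order, the displacements to the future and to the past balance on each leaf, with weight $\rho\,\mathcal E$.

3. If the flux is somewhere non-zero on each leaf, as required in [1], this remains true on $\mathcal H_\lambda$ for small $\lambda$. Theorem 4 thus shows that an axisymmetric trapping DHS in the sense of [1] is never the only one.

### B. Consequences for cores

*Corollary 2:* Let $\mathcal H$ be a global DHS in a globally hyperbolic space-time satisfying the NEC. Suppose that $\mathcal E>0$ on $\mathcal H$, or that $M$ has no open region of Kundt type. Let $\eta\not\equiv0$ be as in Theorem 4 and satisfy (5.1). Then, for all small $\lambda\ne0$, the set $J^+(\mathcal H_\lambda)$ is a core different from $J^+(\mathcal H)$, and its entire boundary is a DHS.

*Proof:* The hypersurface $\mathcal H_\lambda$ constructed above is a small, compactly supported deformation of $\mathcal H$, so it is a global DHS. Under either hypothesis it is active, by Remark 1 of section II A. It differs from $\mathcal H$ because $k^a$ is transverse to $\mathcal H$. Now apply Theorem 2. $\square$

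To see that this happens already in the setting of [7], consider the Vaidya metric
$$g=-\Big(1-\frac{2m(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad v\in\mathbb R,\quad r>0,$$
where $m$ is smooth, $m'>0$, and $m$ has finite positive limits $m_\pm$ as $v\to\pm\infty$. The NEC holds. The hypersurface $\mathcal H=\{r=2m(v)\}$ is a space-like DHS with $\mathcal E=2m'/r^2>0$. Let us verify the global hypotheses.

*Global hyperbolicity.* The function $v-r$ has time-like gradient. Future directed causal curves satisfy $dv\ge0$ and $dr\le\frac12(1-2m/r)\,dv$. On a causal curve from $p$ to $q$, we therefore have
$$\min(r_q,2m_-)\le r\le r_p+\tfrac12(v_q-v_p).$$
So space-time is stably causal with relatively compact causal diamonds, and hence globally hyperbolic.

*$\mathcal H$ is a global slice.* Future directed causal curves cross $\mathcal H$ only from $r>2m$ to $r<2m$. Every point is joined to $\mathcal H$ by an ingoing radial null ray. These two open regions are therefore $I^\mp(\mathcal H)$.

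*$\mathcal H$ is censored.* The outgoing radial null rays foliate the $(v,r)$ half-plane. They all extend to $v=-\infty$, so they are linearly ordered. Given a trapped surface $T$, take a point of $T$ on the outermost ray that it meets. The comparison (2.3), applied to the spherical outgoing null hypersurfaces, shows that $r<2m$ at this point. The ray remains in $r<2m$ thereafter, and $J^+(T)$ lies on or inside it. So $J^+(T)$ misses the late part of $\mathcal H$.

Corollary 2 thus applies. Here $\rho$ and $\mathcal E$ are constant on each leaf, and (5.1) just says that $\eta$ has zero average over each sphere. For instance, one can take $\eta=B(v)P_l(\cos\theta)$, with $P_l$ a Legendre polynomial of degree $l\ge1$ and $B$ any bump function. *The spherical tube is therefore not the only marginally trapped tube that bounds a core.*

## VI. Discussion

The proposal of [7, 9], taken up in [1], combined two expectations. The first was that cores should be bounded by quasi-local horizons in general space-times. Theorems 1–3 bear this out. Near a global DHS, Corollary 1 turns it into an equivalence between a global minimality property and a local differential equation.

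The second expectation was that only one horizon would have this property. Corollary 2 shows that it is false. Whatever distinguishes the spherical tube in the Vaidya space-time, it is not the fact that it bounds a core. Likewise, the candidate tube of [9] lies in the boundary of a core whenever it is a DHS with positive flux, but so do its neighbors. Other selection criteria are not excluded, but they would need an additional ingredient. Our results are thus in line with the alternative contemplated at the end of [1], in which interweaving DHSs stand on an equal footing.

The analysis has limitations. It does not cover null segments of a quasi-local horizon, because $k^a$ is then tangent to the horizon and the collar degenerates. Also, the converse assumes a smooth space-like boundary with a controlled outer end, and we have not excluded alternative (b) far from a given DHS. We are therefore led to two questions.

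**Open Issue A.** Can a smooth space-like boundary of a core fail to be marginally trapped beyond a sphere on which $\theta_{(n)}$ has a zero?

**Open Issue B.** How regular is the boundary of a general core, and what form does it take between two dynamical phases separated by an isolated one?
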